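# Limits on chemical equilibrium in the early universe at complete leading order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the rate at which the abundance of a light fermion relaxes in a hot gauge theory, including all processes of leading order in the couplings. Screened annihilation with full quantum statistics is treated analytically, and collinear pair production is enclosed between explicit bounds. An inequality for the linearized Boltzmann equation turns this rate into a limit on the approach to equilibrium. We find that quarks and gluons cannot restore chemical equilibrium when $T\gtrsim 2\times10^{15}$ GeV. The right-handed charged leptons lower the limit for the Standard Model as a whole to $8\times10^{14}$ GeV.

---

Gauge interactions create and destroy particles at a rate of order $\alpha^2T$, while the universe expands at a rate of order $T^2/M_{Pl}$. Above some temperature $T_d$ the plasma is therefore too slow to correct its own composition. Ellis and Steigman estimated $3\times10^{15}$ GeV for SU(5) [1]. For QCD, Enqvist and Sirkka obtained $2.5\times10^{14}$ GeV, using plasma masses as regulators and finding $q\bar q\to ggg$ to be a 3% correction [2]. It has since been understood that collinear splitting induced by soft scattering is of the same order as annihilation, and the complete leading-order kinetic theory is known [3]. Its equations have been solved numerically for three-flavour QCD [4,5], and its linearized spectrum has been computed for pure glue [6]. In the Standard Model the cascades of very energetic particles have been studied [7], as has the Yukawa-induced decay of the right-handed electron asymmetry, assuming that hypercharge interactions are fast [8]. For $T_d$ itself one still relies on estimates. For instance, the thermalization rate $0.006\,T$ quoted in [9] would meet the Hubble rate at $4\times10^{15}$ GeV. What limit does the complete leading-order theory impose, once the electroweak interactions are included?

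Here we answer this question for small departures from equilibrium. We derive a formula for the relaxation rate of a fermion abundance in a general gauge theory, and prove that the abundance cannot relax faster than this rate allows, whatever the elastic collisions do. As far as we know, neither the formula nor the resulting limits have been given before. The kinetic theory, its matrix elements and its screening prescription are taken from [3,4,10].

We first define the rate. The gauge group is a product of factors with couplings $g_i$, adjoint Casimirs $C_{Ai}$ and Debye masses $m_i$. Let $\psi$ denote a set of Weyl multiplets with identical quantum numbers and negligible Yukawa couplings. It has $d$ components in all, generations included, and Casimirs $C_i$ (equal to $Y^2$ for hypercharge). Its asymptotic thermal mass is $m^2=GT^2/4$, where $G=\sum_ig_i^2C_i$. All net charges vanish. We assume $m^2>m_i^2/8$ whenever $C_i\neq0$, so that gauge bosons cannot simply decay into $\psi\bar\psi$. This holds in all our applications.

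We measure momenta and masses in units of $T$, which removes the redshift from the Boltzmann equation. Writing $f_a=n_a+n_a(1\pm n_a)\chi_a$ around the equilibrium distributions $n_a$, one has

$$\dot\chi=-L\chi,\qquad (\chi,\chi')=\sum_a\int\frac{d^3p}{(2\pi)^3}\,n_a(1\pm n_a)\,\chi_a\chi'_a ,\tag{1}$$

where $a$ runs over all states. The operator $L$ is symmetric and non-negative. The form $(\chi,L\chi)$ is the sum over reactions of the equilibrium rate in one direction times $(\sum_{\rm in}\chi-\sum_{\rm out}\chi)^2$ [10]. We define $T$ by the energy density, so that $(p,\chi)=0$.

Let $1_\psi$ equal one on $\psi$ and $\bar\psi$ and zero on all other states. Let $\phi=1_\psi-\lambda p$, with $\lambda$ fixed by $(p,\phi)=0$. The excess number of $\psi$ and $\bar\psi$ is then $(\phi,\chi)$. From $(1_\psi,1_\psi)=d/6$, $(1_\psi,p)=9\zeta(3)d/2\pi^2$ and $(p,p)=2\pi^2g_*/15$ we get

$$(\phi,\phi)=\frac d6\left(1-\kappa\frac d{g_*}\right),\qquad \kappa=\frac{3645\,\zeta(3)^2}{4\pi^6}=1.370 .\tag{2}$$

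Since energy is conserved, only reactions that create or destroy a $\psi\bar\psi$ pair contribute to $(\phi,L\phi)$, each with weight 4. We write the equilibrium rate of pair creation per unit volume as $d\,BT^4/32\pi^5$. Then

$$\Gamma\equiv\frac{(\phi,L\phi)}{(\phi,\phi)}=\frac{3B}{4\pi^5(1-\kappa d/g_*)}\,T,\qquad B=B_2+B_1 ,\tag{3}$$

where $B_2$ comes from $2\leftrightarrow2$ reactions and $B_1$ from collinear splitting.

Consider first $B_2$. For annihilation $1+2\to3+4$ define

$$\langle X\rangle=128\pi^5\int\prod_{k=1}^4\frac{d^3p_k}{(2\pi)^32E_k}\,(2\pi)^4\delta^4(P_1+P_2-P_3-P_4)\,X\,{\cal S},\tag{4}$$

with ${\cal S}=n_1n_2(1\pm n_3)(1\pm n_4)$. For Boltzmann statistics $\langle1\rangle=1$. A subscript $B$ or $F$ will indicate a bosonic or fermionic final state.

The summed squared amplitude into two gauge bosons is

$$4d\Big[G^2\Big(\frac ut+\frac tu\Big)-\sum_ig_i^4C_iC_{Ai}\frac{t^2+u^2}{s^2}\Big],$$

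to be multiplied by the symmetry factor $1/2$. For other fermions it is $4d\sum_ig_i^4C_iT_i^F\,t^2/s^2$, or the same with $t\to u$. For scalars it is $4d\sum_ig_i^4C_iT_i^S\,tu/s^2$. Here $T_i^F$ is the total Dynkin index of the Weyl fermions other than $\psi$, and $T_i^S$ is that of the complex scalars, a real scalar counting half. Thus

$$B_2=G^2U+\sum_ig_i^4C_i\left(-C_{Ai}V_B+T_i^FV_F+T_i^SV_S\right),\tag{5}$$

where $U=\langle u/t\rangle_B$, $V_{B,F}=\langle t^2/s^2\rangle_{B,F}$ and $V_S=\langle tu/s^2\rangle_B$.

Only $U$ requires screening. Let $q=|{\bf p}_1-{\bf p}_3|$. At leading order, the hard thermal loop result is reproduced by inserting the factor $q^2/(q^2+q_0^2)$, with $q_0=em/2$ and $e=2.718\ldots$ (Eq. (5) of [4]). For $m\ll1$ this is equivalent to the cut $q>q_0$.

Integrals of this kind are usually finished numerically [8,11], but one can go further. In the standard $t$-channel parametrization [11], put $a,b=(q\pm\omega)/2$ with $\omega=E_1-E_3$, and

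$$E_1=a+y_1,\quad E_3=b+y_1,\quad E_2=b+y_2,\quad E_4=a+y_2 .$$

Then $\langle X\rangle=\int_0^\infty da\,db\,dy_1dy_2\,\bar X{\cal S}$, where the bar denotes the azimuthal average. Now

$$\overline{u/t}=\frac{y_1+y_2}{q}+\frac{2y_1y_2}{q^2}=-\left(\partial_a+\partial_b-\partial_{y_1}-\partial_{y_2}\right)\frac{y_1y_2}{q}.\tag{6}$$

The derivative in (6) annihilates all four energies, and hence also ${\cal S}$. Thus $U$ is a pure surface term.

Define ${\cal G}(\omega)=\int dy_1dy_2\,y_1y_2\,{\cal S}$ at $a=\omega$, $b=0$. The faces $y_1=0$ and $y_2=0$ give nothing. The faces $a=0$ and $b=0$ each give $\int_{q_0}^\infty{\cal G}\,d\omega/\omega$, and the face $q=q_0$ gives $2{\cal G}(0)$ as $q_0\to0$. The last term cancels the factor $e$ in $q_0$. Using

$${\cal S}=\frac{[n_F(E_1)+n_B(E_3)]\,[n_F(E_2)+n_B(E_4)]}{4\cosh^2(\omega/2)},\tag{7}$$

we find, up to terms that vanish with $m$,

$$U=2\int_{m/2}^\infty\frac{d\omega}{\omega}\,{\cal G}(\omega),\qquad
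{\cal G}(\omega)=\frac{\left[\frac{\pi^2}6-{\rm Li}_2(-e^{-\omega})\right]\left[\frac{\pi^2}{12}+{\rm Li}_2(e^{-\omega})\right]}{4\cosh^2(\omega/2)} .\tag{8}$$

Since ${\cal G}(0)=\pi^4/64$, the leading-order result is

$$U=\frac{\pi^4}{64}\left[\ln\frac{4}{m^2}-2\gamma_E-2\delta\right],\qquad
\delta=\int_0^\infty\frac{d\omega}\omega\left[e^{-\omega}-\frac{{\cal G}(\omega)}{{\cal G}(0)}\right].\tag{9}$$

The constant $\delta$ is easily evaluated by hand with the trapezoidal rule in $\ln\omega$. At $\omega=4,2,1,\ldots,1/64$ the last bracket equals 0.0021, 0.0174, 0.0524, 0.0819, 0.0860, 0.0715, 0.0518, 0.0343 and 0.0215. At smaller $\omega$ it is $\omega[(4/\pi^2)\ln(1/\omega)-0.314]$, and these points add 0.0302. Multiplying the sum by $\ln2$ gives $\delta=0.311$, so that $U=1.522\,[\ln(1/m^2)-0.391]$.

For the $s$-channel terms we need $v_B=\langle1\rangle_B$ and $v_F=\langle1\rangle_F$. Put $z=e^{-a}$, $w=e^{-b}$ and $\ell=\ln2$. Integrating (7) over $y_1$ and $y_2$ gives

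$$v_B=\int_0^1\!\!\int_0^1\frac{dz\,dw}{(z+w)^2}\ln\frac{1+z}{1-w}\,\ln\frac{1+w}{1-z}=\frac94\zeta(3)-\frac{\pi^2}6\ell=1.5644 .\tag{10}$$

To obtain the closed form one expands the product of logarithms, after which one integration is elementary and the other is a standard integral of weight three. The individual terms are as follows.

- The two terms containing $\ln(1+z)\ln(1-z)$ or $\ln(1+w)\ln(1-w)$ together give $\frac32\zeta(3)+\frac23\ell^3-\frac{\pi^2}6\ell$.
- The term $\ln(1-z)\ln(1-w)$ gives $\frac32\zeta(3)-\frac13\ell^3-\frac{\pi^2}6\ell$.
- The term $\ln(1+z)\ln(1+w)$ gives $-\frac34\zeta(3)-\frac13\ell^3+\frac{\pi^2}6\ell$.

For fermions in the final state, the substitution $\eta=\ln[(1+z)/(1+w)]$ yields

$$v_F=\int_0^1\!\!\int_0^1\frac{dz\,dw}{(z-w)^2}\ln^2\frac{1+z}{1+w}=\int_0^\ell\frac{(\ell-\eta)\eta^2\,d\eta}{2\sinh^2(\eta/2)}=\frac{\pi^2}3\ell-\frac32\zeta(3)=0.4773 .\tag{11}$$

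There is an independent check. For fermion–boson scattering the same method gives $\langle1\rangle=v_C=\frac34\zeta(3)+\frac{\pi^2}6\ell$. The constants $c_\ell$ and $c_{e_R}$ of [8] differ only through the constant terms in the matrix elements of that paper. We therefore predict $c_\ell-c_{e_R}=(32/\pi^4)(2v_C-v_B)=0.828$. The values found there numerically give $3.52-2.69=0.83$.

It remains to include the scattering angle $\theta$. Let $\Omega$ and ${\bf Q}$ be the total energy and momentum of the pair. Let $\xi$ and $\xi'$ be the cosines, in the centre-of-mass frame, between ${\bf Q}$ and the incoming and outgoing axes. The azimuthal average of $\cos^2\theta$ is $\frac13+\frac23P_2(\xi)P_2(\xi')$. Hence

$$\langle t^2/s^2\rangle=\tfrac13\langle1\rangle+\tfrac16\langle P_2(\xi)P_2(\xi')\rangle .$$

At fixed $\Omega$ and $Q$ the two cosines are independent, with weights $[\cosh(\Omega/2)\pm\cosh(Q\xi/2)]^{-1}$. The upper sign applies to fermions.

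The bosonic weight increases with $|\xi|$, so its mean $P_2$ lies in $[0,1]$. The fermionic weight decreases by less than a factor of two. It is therefore a positive mixture of the step weights $1+\Theta(\xi_0-|\xi|)$, whose mean $P_2$ is $-\xi_0(1-\xi_0)/2\in[-\frac18,0]$. Consequently

$$\frac{15}{16}\le\frac{3V_B}{v_B}\le1,\qquad 1\le\frac{3V_F}{v_F}\le\frac{129}{128},\qquad V_S=\frac{v_B}2-V_B .\tag{12}$$

This fixes $B_2$ to within a few percent.

We turn next to collinear pair production, which is the leading-order part of the $2\leftrightarrow3$ reactions, resummed over multiple scattering. Let a gauge boson of factor $i$ and momentum $p$ split into fractions $x$ and $\bar x=1-x$. We use Eqs. (2.22)–(2.26) of [10], halved for a Weyl fermion and rescaled to the relative transverse momentum ${\bf k}$. They give

$$B_1=16\pi^2\sum_ig_i^2C_i\int_0^1\!dx\,(x^2+\bar x^2)\int_0^\infty\!dp\,p^2\,n_B(p)[1-n_F(xp)][1-n_F(\bar xp)]\,S_i .\tag{13}$$

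Here $S_i={\rm Re}\langle{\cal E}{\bf F}_0|{\bf F}\rangle$, the scalar product has measure $d^2k/(2\pi)^2$, and

$$({\cal C}+i{\cal E}){\bf F}={\cal E}{\bf F}_0,\qquad {\bf F}_0=\frac{\bf k}{k^2+M_i^2},\qquad {\cal E}=\frac{k^2+M_i^2}{2x\bar xp},\qquad M_i^2=m^2-\tfrac12x\bar x\,m_i^2 .\tag{14}$$

The scattering kernels of the different gauge factors add, as in [8]. In the space of the transverse separation $r$, ${\cal C}$ is multiplication by

$${\cal C}(r)=\sum_jC_jc_j(r)+\frac{C_{Ai}}2\left[c_i(xr)+c_i(\bar xr)-c_i(r)\right],\qquad
c_j(r)=\int\frac{d^2q}{(2\pi)^2}\frac{g_j^2m_j^2\,(1-\cos{\bf q}\cdot{\bf r})}{q^2(q^2+m_j^2)} .\tag{15}$$

The inequality $1-\cos(\alpha+\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$ implies $c_i(r)\le2c_i(xr)+2c_i(\bar xr)$. Since $C_i\ge C_{Ai}/4$ in all our cases, it follows that ${\cal C}\ge0$.

That multiple scattering suppresses the rate is the familiar Landau–Pomeranchuk–Migdal effect. We need it as an exact inequality. Write ${\bf F}=-i{\bf F}_0+{\bf F}_1$, so that $({\cal C}+i{\cal E}){\bf F}_1=i{\cal C}{\bf F}_0$. The real part of the product of this equation with ${\bf F}_1$ is

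$$\langle{\bf F}_1|{\cal C}{\bf F}_1\rangle=-{\rm Re}\,i\langle{\bf F}_0|{\cal C}{\bf F}_1\rangle .$$

The term $-i{\bf F}_0$ does not contribute to $S_i$, and ${\cal E}{\bf F}_1={\cal C}{\bf F}_0+i{\cal C}{\bf F}_1$. Therefore

$$S_i=\langle{\bf F}_0|{\cal C}{\bf F}_0\rangle-\langle{\bf F}_1|{\cal C}{\bf F}_1\rangle=\langle{\bf F}|{\cal C}{\bf F}\rangle ,\tag{16}$$

and so $0\le S_i\le\langle{\bf F}_0|{\cal C}{\bf F}_0\rangle$.

To evaluate the upper bound we introduce a Feynman parameter $\tau$ and put $\nu=\tau(1-\tau)$. Then

$$\int\frac{d^2k}{(2\pi)^2}\,[{\bf F}_0({\bf k})-{\bf F}_0({\bf k}+{\bf q})]^2=\frac{q^2}{4\pi}\int_0^1d\tau\,\frac{1-2\nu}{M_i^2+\nu q^2}.$$

Integrating over $q$, with $y=m_j/M_i$, we obtain

$$\langle{\bf F}_0|c_j{\bf F}_0\rangle=\frac{g_j^2y^2}{32\pi^2}\int_0^1d\tau\,(1-2\nu)\frac{\ln(\nu y^2)}{\nu y^2-1}\le\frac{3g_j^2\,y}{128\pi}.\tag{17}$$

The last step uses $\ln Z/(Z-1)\le Z^{-1/2}$ and $\int_0^1d\tau\,(1-2\nu)\nu^{-1/2}=3\pi/4$.

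Replacing $r$ by $xr$ amounts to $y\to xy$. The two terms in (15) that depend on $x$ thus combine, through $x+\bar x=1$. If the net coefficient of $c_i(r)$ is negative, we drop that term. Finally, the Pauli factors in (13) are largest at $x=1/2$, where the $p$ integral of the statistical weight is $\frac72\zeta(3)-4\ell=1.4346$. We arrive at

$$0\le B_1\le\frac{3\pi}8\left[\frac72\zeta(3)-4\ell\right]\sum_ig_i^2C_i\,\sigma_iJ_i ,\tag{18}$$

where, with $\beta_i=m_i^2/8$,

$$\begin{aligned}
\sigma_i&=\sum_jg_j^2m_jC_j+g_i^2m_i\max\left(0,\tfrac12C_{Ai}-C_i\right),\\
J_i&=\int_0^1dx\,\frac{x^2+\bar x^2}{M_i}=\frac1{4\beta_i}\left[m+\frac{3\beta_i-m^2}{\sqrt{\beta_i}}\,{\rm artanh}\frac{\sqrt{\beta_i}}m\right].
\end{aligned}\tag{19}$$

We can now compare $\Gamma$ with the expansion. For light fermions kinetic and chemical equilibration are of the same order, so one cannot assume a rate equation $\delta\dot n=-\Gamma\delta n$ as one does for heavy quarks [12]. We use instead a Cauchy–Schwarz argument of the kind known from speed limits for Markov processes [13].

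Let $A=(\phi,\chi)/\|\phi\|$ be the normalized excess abundance. Because $L\ge0$,

$$\dot A^2\le\Gamma\,(\chi,L\chi)=-\frac\Gamma2\frac{d}{dt}\|\chi\|^2 .$$

We integrate from an initial time $t_0$, apply Cauchy–Schwarz in time, and use $\|\chi\|\ge|A|$. This gives

$$(A-A_0)^2\le\frac K2\left(\|\chi_0\|^2-A^2\right),\qquad K=\int_{t_0}^t\Gamma\,dt' .\tag{20}$$

Equation (20) holds for any initial perturbation and any time dependence of $L$, in particular with running couplings.

Suppose that initially $\psi$ and $\bar\psi$ have a common fugacity different from one, at fixed energy density. Then $\chi_0\propto\phi$, and (20) becomes

$$\frac{A}{A_0}\ge\frac{2-K}{2+K}.\tag{21}$$

The bound is exact to first order in $K$, because $\Gamma$ is the initial decay rate of this perturbation.

Suppose instead that $\psi$ starts at a different temperature from the rest. Then $\chi_0\propto p1_\psi-\epsilon p$, with $\epsilon=7d/4g_*$, and

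$$\frac{A_0^2}{\|\chi_0\|^2}=\frac{0.783\,(1-\epsilon)}{1-0.783\,\epsilon}.$$

This exceeds 0.75 in all the cases below. By (20), equilibrium cannot then be reached before $K=1.5$.

In the radiation era $H=1.66\sqrt{g_*}\,T^2/M_{Pl}$, with $M_{Pl}=1.22\times10^{19}$ GeV. The running of the couplings over the relevant range and the interaction correction to $H$ found in [2] are few-percent effects of higher order, and we neglect them. For a plasma created at temperature $T_0$ we then have

$$K=T_d\left(\frac1T-\frac1{T_0}\right)<\frac{T_d}T,\qquad T_d=\frac{3B\,M_{Pl}}{4\pi^5\times1.66\sqrt{g_*}\,(1-\kappa d/g_*)} .\tag{22}$$

Thus, however early the plasma was created, more than a third of a fugacity perturbation survives at $T>T_d$. More than 90% survives at $T>10\,T_d$.

In the Standard Model we apply this to the right-handed down-type quarks $d_R$ and the right-handed charged leptons $e_R$, whose Yukawa couplings are negligible here. One-loop running to $\mu=2\pi T$ at $T=2\times10^{15}$ GeV gives $g_3^2=0.28$, and $g_1^2=0.20$ for hypercharge. The Debye masses are $m_3^2=2g_3^2$ and $m_1^2=\frac{11}6g_1^2$, and $g_*=106.75$. Inserting (5), (9), (12) and (18) into (22), with the values listed in Table 1, we obtain

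$$\begin{aligned}
7.4\times10^{14}\ {\rm GeV}&\le T_d(d_R)\le2.0\times10^{15}\ {\rm GeV},\\
3.8\times10^{14}\ {\rm GeV}&\le T_d(e_R)\le7.9\times10^{14}\ {\rm GeV}.
\end{aligned}\tag{23}$$

Chemical equilibrium requires every species to have its thermal abundance. The first line therefore limits the quark–gluon gas, and the second limits the whole Standard Model.

The quark value is at least three times that of [2]. If we keep only $q\bar q\to gg$ with the QCD mass, (5) gives an annihilation rate per quark of $(0.58\text{–}0.60)\,\alpha_s^2T$, close to the $0.63\,\alpha_s^2T$ of [2]. The difference has three other sources. The relaxation rate (3) is 2.5 times the rate per quark. The additional $2\leftrightarrow2$ channels, net of the larger thermal mass, add about 50%. Collinear production raises the rate further.

For minimal SU(5) in its symmetric phase, with $g^2=0.30$, the same formulas give $T_d\le5\times10^{15}$ GeV for the $\bar{\bf 5}$ fermions. The estimate of [1] lies within the range shown in Table 1.

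These results have definite limitations. They concern small departures from equilibrium, and they do not show that equilibrium is attained below $T_d$. The width of the intervals in (23) arises mainly because we have bounded $B_1$ rather than solved (14). Corrections of relative order $g$ are not included, and they are known to be sizeable for other transport coefficients [10].

Within leading-order kinetic theory, however, the limit is well below the highest temperature that inflation permits. The bound $r<0.036$ on the tensor-to-scalar ratio [14] allows instantaneous reheating to about $6\times10^{15}$ GeV. A plasma created there with a small deficit in the fugacity of the right-handed leptons retains more than three quarters of that deficit at $2\times10^{15}$ GeV. A fully thermal Standard Model plasma above $10^{15}$ GeV must therefore be supplied by the reheating mechanism or by new interactions, since the gauge interactions cannot maintain it against such perturbations.

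## Table

| $\psi$ | $d$ | $(C_i,\,T_i^F,\,T_i^S)$ | $U$ | $J_i$ | $B_2$ | bound on $B_1$ | $T_d/10^{14}$ GeV |
|---|---|---|---|---|---|---|---|
| $e_R$ | 3 | U(1): $(1,7,\frac12)$ | 3.97 | 5.49 | 0.208–0.209 | 0.225 | 3.8–7.9 |
| $d_R$ | 9 | SU(3): $(\frac43,\frac92,0)$; U(1): $(\frac19,9,\frac12)$ | 2.93 | 2.96; 2.53 | 0.376–0.387 | 0.640 | 7.4–20 |
| $\bar{\bf 5}$ | 15 | SU(5): $(\frac{12}5,\frac92,3)$ | 2.02 | 2.31 | 0.805–0.863 | 2.21 | 13–50 |

Table 1. Group factors, the terms in the rate, and the resulting temperatures, for three generations. The range of $B_2$ follows from (12). The last row refers to SU(5) with a real **24** and a complex **5** of scalars, for which $g_*=160.75$ and the squared Debye mass is $\frac{11}3g^2T^2$.
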